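\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{lemma}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\MCor}{\mathbf{\underline{M}Cor}}
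\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\CI}{\mathbf{CI}^{\tau,sp}_{\Nis}}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\uomega}{\underline{\omega}}
\newcommand{\uGamma}{\underline{\Gamma}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

\title[Projective bundle formula and Gysin triangle]
{A short proof of the projective bundle formula and the Gysin triangle
for cube invariant sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the projective bundle formula and the Gysin triangle of
Binda, R\"ulling and Saito for cube invariant modulus sheaves with transfers,
including the excess intersection formula and the compatibility with cup products.
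The main observation is that $\P^n$ has finite covers of degrees $n$ and $n+1$
which are $\P^{n-1}$-bundles over $\P^1$. Transfers then reduce the projective
bundle formula to the case of the projective line. Neither a blow-up invariance
theorem nor a blow-up formula is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Overview}
Reciprocity sheaves include Voevodsky's homotopy invariant sheaves with transfers,
as well as sheaves which are not homotopy invariant, such as K\"ahler and
de Rham--Witt differentials. In \cite{BRS}, Binda, R\"ulling and Saito equip their
cohomology with projective pushforwards and an action of Chow correspondences.
These constructions rest on a projective bundle formula and a Gysin triangle, which
hold for a larger class of sheaves on modulus pairs. We deduce both results directly
from Saito's theorem on the cube invariance of cohomology \cite{Sai}, on which
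\cite{BRS} is also built.

\subsection{The main theorem}
Let $k$ be a perfect field. Let $\CI$ be the category of cube invariant, semipure
Nisnevich sheaves with $M$-reciprocity, and let $\MCor_{ls}$ be the category of
modulus pairs $(X,D)$ such that $X$ is smooth and $|D|$ has simple normal crossings.
The multiplicities of $D$ are arbitrary. A sheaf $F\in\CI$ has twists
$\gamma^rF=\underline{\Hom}(\uomega^*K^M_r,F)$, and a class $\alpha\in\CH^r_\Phi(X)$
with support in a family $\Phi$ defines a cup product
$c_\alpha\colon\gamma^rF_{(X,D)}[-r]\to R\uGamma_\Phi F_{(X,D)}$.
The definitions are recalled in \S\S\ref{sec:pre}--\ref{sec:cup}.

\begin{thm}[{\cite[Thm.~0.1]{BRS}}]\label{thm:main}
Let $F\in\CI$ and $\sX=(X,D)\in\MCor_{ls}$.
\begin{enumerate}
\item (Projective bundle formula) Let $\pi\colon P=\P(V)\to X$ be the projective
bundle of a locally free sheaf $V$ of rank $n+1$. Put $\sP=(P,\pi^*D)$ and
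$\xi=c_1(\sO_P(1))$. The maps $\lambda^i_V=c_{\xi^i}\circ\pi^*$ define an
isomorphism in $D(X_\Nis)$
\[
\lambda_V\colon\bigoplus_{i=0}^n\gamma^iF_\sX[-i]\xr{\simeq}R\pi_*F_\sP .
\]
\item (Gysin triangle) Let $i\colon Z\hookrightarrow X$ be a smooth closed subscheme
of codimension $j$ which is transversal to $D$, and put $\sZ=(Z,D_{|Z})$. Let
$\rho\colon\tilde X\to X$ be its blow-up, with exceptional divisor $E$. There is a
canonical distinguished triangle in $D(X_\Nis)$
\[
i_*\gamma^jF_\sZ[-j]\xr{g_{\sZ/\sX}}F_\sX\xr{\rho^*}
R\rho_*F_{(\tilde X,\rho^*D+E)}\to i_*\gamma^jF_\sZ[-j+1],
\]
and the Gysin map $g_{\sZ/\sX}$ has the following properties.
\begin{enumerate}
\item Let $f\colon X'\to X$ be a morphism such that $\sX'=(X',f^*D)\in\MCor_{ls}$ and
such that $Z'=Z\times_XX'$ is smooth, of pure codimension $m$, and transversal to
$f^*D$. Let $f_Z\colon Z'\to Z$ be the induced map and put
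$\beta=c_{j-m}(f_Z^*N_{Z/X}/N_{Z'/X'})$. Then
\[
f^*\circ g_{\sZ/\sX}=Rf_*(g_{\sZ'/\sX'}\circ c_\beta)\circ f_Z^* .
\]
In particular the Gysin map commutes with smooth base change.
\item For every family of supports $\Phi$ on $X$ and every $\alpha\in\CH^r_\Phi(X)$,
\[
c_\alpha\circ g_{\sZ/\sX}=R\uGamma_\Phi(g_{\sZ/\sX})\circ c_{i^*\alpha}\colon\
i_*\gamma^{j+r}F_\sZ[-j-r]\to R\uGamma_\Phi F_\sX .
\]
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{The argument}
The proof in \cite{BRS} passes through a descent statement for the modulus
(Prop.~2.5 there), the invariance of cohomology under certain blow-ups (Thm.~2.12,
the key computation), $(\P^n,\P^{n-1})$-invariance (Thm.~2.18), and a smooth blow-up
formula (Thm.~3.1). We replace these four steps by the following observation.
For $d\ge n$, the hypersurface in $\P^1\times\P^n$ given by
\[
x_0+x_1t+\dots+x_{n-1}t^{n-1}+x_nt^d=0
\]
is a $\P^{n-1}$-bundle over $\P^1$, so its cohomology is known by induction. It is
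also finite and flat of degree $d$ over $\P^n$. Because $F$ has transfers, the failure
of the projective bundle formula for $\P^n$ is killed by $d$. It remains to take
$d=n$ and $d=n+1$.

The projective bundle formula gives a Thom isomorphism, and the Gysin triangle then
follows from one deformation to the normal bundle. Properties (a) and (b) come from
the functoriality of this deformation. The local study of the Gysin map in
\cite[\S7]{BRS} is not needed. The required properties of the twists are obtained
from one explicit homotopy, in place of the tensor formula of \cite[\S4]{BRS}.

The only deep theorem on modulus sheaves that we invoke is Saito's, stated as
Theorem~\ref{thm:saito}; we do not simplify its proof. Apart from elementary
intersection theory and sheaf theory, the other quoted results are the formal
properties in \ref{para:formal} and the classical facts on Milnor $K$-theory in
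\ref{para:milnor} and \ref{para:bloch}. No result of \cite{BRS} enters the proof of
Theorem~\ref{thm:main}.

\subsection{Relationship with earlier work}
The closest antecedent of our trace argument is due to Koizumi \cite[\S3]{Koi}, who
uses toric covers of the blown-up plane, of degrees $2^M$ and $3^M$, to prove blow-up
invariance for sheaves on $\mathbb{Q}$-modulus pairs. He assumes a left continuity
condition, which is not among the hypotheses of Theorem~\ref{thm:main}, and an affine
vanishing property. Our covers are classical rational normal scrolls; we have not seen
them used for this purpose.

The deformation argument is that of Morel and Voevodsky \cite[\S3, Thm.~2.23]{MV},
and its use for excess formulas is standard, see \cite{Deg}. Versions without
$\A^1$-invariance are due to Matsumoto \cite{Mat}, Binda--Park--{\O}stv{\ae}r
\cite{BPO}, Koizumi--Miyazaki--Saito \cite{KMS} and Tang \cite{Tan}. These authors work
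in categories in which some form of blow-up invariance or blow-up excision is imposed,
so that to apply their results to $F$ one first needs a theorem such as
\cite[Thm.~2.12]{BRS}. Finally, the idea of extracting roots to make a correspondence
admissible, used in Proposition~\ref{prop:twist}, comes from \cite[Lem.~4.2]{BRS};
compare also the tame Hasse--Arf theorem of \cite{KMS}.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes the notation. Twists and cup products are treated in
\S\ref{sec:twists} and \S\ref{sec:cup}. The two parts of Theorem~\ref{thm:main} are
proved in \S\ref{sec:pbf} and \S\ref{sec:gysin}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}
Schemes are separated and of finite type over $k$. We write $\Sm$ for the category of
smooth schemes and $\Cor$ for that of finite correspondences. Cohomology is taken in
the Nisnevich topology, for which the direct image along a finite morphism is exact.
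We put $\P(V)=\operatorname{Proj}\operatorname{Sym}V$.

\subsection{Modulus sheaves with transfers}

\begin{para}
A \emph{modulus pair} $\sX=(X,D)$ is a scheme with an effective Cartier divisor such
that $\sX^\circ=X\setminus|D|$ is smooth. The group $\MCor((X,D),(X',D'))$ is generated
by the prime correspondences between the interiors whose closure in $X\times X'$ is
proper over $X$ and satisfies $D\ge D'$ after pullback to its normalization
\cite{KMSY1}. We put $(X,D)\otimes(X',D')=(X\times X',D\times X'+X\times D')$, we
identify $X\in\Sm$ with $(X,\emptyset)$, and we set
\[
\bcube=(\P^1,\infty),\qquad \sG=(\P^1,0+\infty).
\]

An additive presheaf $F$ on $\MCor$ is a \emph{Nisnevich sheaf} if, for every
$\sX=(X,D)$, the presheaf $F_\sX\colon U\mapsto F(U,D_{|U})$ is a sheaf on $X_\Nis$.
Such a sheaf belongs to $\CI$ if it is \emph{cube invariant}
($F(\sX)\to F(\sX\otimes\bcube)$ is bijective), \emph{semipure}
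($F(\sX)\to F(\sX^\circ)$ is injective), and has \emph{$M$-reciprocity} (it is left
Kan extended from the pairs with $X$ proper). For a presheaf with transfers $h$ we put
$\uomega^*h(\sX)=h(\sX^\circ)$.

Let $(X,D)\in\MCor_{ls}$. A smooth closed subscheme $Z\subset X$ of codimension $j$ is
\emph{transversal} to $D$ if, near each point of $Z$, there is an \'etale map
$X\to\A^r\times\A^j$ for which $Z$ is the preimage of $\A^r\times0$ and $D$ is the
pullback of a divisor supported on the coordinate hyperplanes of $\A^r$.
\end{para}

\begin{para}\label{para:formal}
We use two formal properties.
\begin{enumerate}
\item If $F\in\CI$ and $\sX$ is a modulus pair, then $F(-\otimes\sX)\in\CI$
\cite[Lem.~1.27(2), 1.29(2)]{Sai}. Clearly $\CI$ is also closed under direct summands.
\item The functor $\uomega^*$ commutes with Nisnevich sheafification
\cite[Prop.~6.2.1]{KMSY2}. Thus $\Hom(\uomega^*h_\Nis,F)=\Hom(\uomega^*h,F)$ for a
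presheaf with transfers $h$ and a Nisnevich sheaf $F$ on $\MCor$.
\end{enumerate}
\end{para}

\begin{thm}[Saito {\cite[Thm.~9.3]{Sai}}]\label{thm:saito}
Let $F\in\CI$ and $\sX=(X,D)\in\MCor_{ls}$. The projection
$\pi\colon\P^1\times X\to X$ induces an isomorphism
$F_\sX\xr{\simeq}R\pi_*F_{\bcube\otimes\sX}$.
\end{thm}

\section{Twists}\label{sec:twists}

\begin{para}\label{para:milnor}
Let $t_1,\dots,t_n$ be the coordinates of $\Gm^n$. Let $h_n(U)$ be the quotient of
$\Cor(U,\Gm^n)$ by the correspondences which factor through a face $t_i=1$, and by the
differences $\Gamma_{|0}-\Gamma_{|1}$ for $\Gamma\in\Cor(U\times\A^1,\Gm^n)$.
By theorems of Suslin--Voevodsky and Kerz, the Nisnevich sheaf with transfers
associated with $h_n$ is the improved Milnor $K$-sheaf $K^M_n$, the identity of
$\Gm^n$ corresponding to the symbol $\{t_1,\dots,t_n\}$. See \cite[Thm.~5.1]{MVW},
\cite[Prop.~10]{Ker} and \cite[5.5]{RSY}. For $F\in\CI$ one defines
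\[
\gamma^nF(\sX)=\Hom(\uomega^*K^M_n,F(-\otimes\sX)).
\]

Let $e\colon\sG\to\sG$ be the constant map with value $1$, and let $e_i$ be the
endomorphism of $\sG^{\otimes n}$ given by $e$ in the $i$th factor. For $G\in\CI$ let
$G(\sG^{\otimes n})_\red$ be the group of sections killed by all the $e_i^*$. It is the
image of the idempotent $\prod_i(1-e_i^*)$.
\end{para}

\begin{prop}\label{prop:twist}
For $G\in\CI$, evaluation at $\{t_1,\dots,t_n\}$ is an isomorphism
\[
\Hom(\uomega^*K^M_n,G)\xr{\simeq}G(\sG^{\otimes n})_\red .
\]
\end{prop}

\begin{proof}
By \ref{para:formal}(2) we may replace $K^M_n$ by $h_n$. By semipurity we regard
$G(\sY)$ as a subgroup of $G(\sY^\circ)$. Let $a\in G(\sG^{\otimes n})_\red$. A morphism
$\uomega^*h_n\to G$ which sends the identity to $a$ must be given by
$\Gamma\mapsto\Gamma^*a$, so we have to show that this formula defines a morphism.
It suffices to prove that
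\begin{equation}\label{eq:tame}
\Gamma^*a\in G(\sY)\quad\text{for all modulus pairs $\sY$ and all
$\Gamma\in\Cor(\sY^\circ,\Gm^n)$.}
\end{equation}
Indeed, the faces are killed because $a$ is reduced, and the differences
$\Gamma_{|0}-\Gamma_{|1}$ are killed by \eqref{eq:tame} for $\sY=U\otimes\bcube$ and
cube invariance.

\emph{Step 1: $a$ is invariant under extraction of roots.}
Let $l\geq1$ be odd, and let $R_l\in\Cor(\Gm,\Gm)$ be given by $y^l=x$, where $x$ is the
coordinate on the source and $y$ that on the target. The polynomial
\[
(1-s)(y^l-x)+s(y-x)(y-1)^{l-1}
\]
is monic in $y$ with constant term $-x$. Its divisor is therefore a finite flat
correspondence from $\Gm\times\A^1$ to $\Gm$. It restricts to $R_l$ at $s=0$ and to
$\id+(l-1)e$ at $s=1$.

We check that it is a morphism $\sG\otimes\bcube\to\sG$. Properness is automatic. Let
$v$ be a discrete valuation of the function field of one of its components, and write
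$v^-(z)=\max(0,-v(z))$. A root $z$ of a monic polynomial with coefficients $b_i$
satisfies $v^-(z)\le\max_iv^-(b_i)$. The coefficients of our polynomial are integral
linear combinations of $1,s,x,sx$. Dividing it by $-xy^l$ gives a monic equation for
$1/y$ whose coefficients are combinations of $1,s,1/x,s/x$. Hence
\[
v^-(y)\le v^-(x)+v^-(s),\qquad v^-(1/y)\le v^-(1/x)+v^-(s).
\]
Thus $|v(y)|\le|v(x)|+v^-(s)$, which is the required inequality of divisors.

By cube invariance, $R_l$ applied in the $i$th factor acts on $G(\sG^{\otimes n})$ as
$1+(l-1)e_i^*$. Therefore $(R_l^{\otimes n})^*a=a$.

\emph{Step 2: extraction of roots makes $\Gamma$ admissible.}
Write $\sY=(Y,D_Y)$ and $\sG^{\otimes n}=((\P^1)^n,B)$. We may assume that $\Gamma$ is
prime. It is closed in $\sY^\circ\times(\P^1)^n$, so on the normalization of its closure
the support of $B$ is contained in that of $D_Y$. Choose an odd $l$ such that
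$B\le lD_Y$ there. The coordinatewise $l$th power map of $(\P^1)^n$ pulls $B$ back to
$lB$, and it maps each component of $R_l^{\otimes n}\circ\Gamma$ onto $\Gamma$. On the
normalized closure of such a component we get $lB\le lD_Y$. Hence
$R_l^{\otimes n}\circ\Gamma\in\MCor(\sY,\sG^{\otimes n})$, and by Step~1
\[
\Gamma^*a=(R_l^{\otimes n}\circ\Gamma)^*a\in G(\sY).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:twist}
Let $F\in\CI$. Then $\gamma^nF(\sX)=F(\sG^{\otimes n}\otimes\sX)_\red$ and
$\gamma^nF\in\CI$. The product in Milnor $K$-theory induces isomorphisms
$\gamma^{r+s}F\xr{\simeq}\gamma^r\gamma^sF$.
\end{cor}

\begin{proof}
Apply the proposition to $F(-\otimes\sX)$. This exhibits $\gamma^nF$ as a direct summand
of $F(\sG^{\otimes n}\otimes-)\in\CI$. Evaluation at the universal symbols identifies
the last map with the identity of $F(\sG^{\otimes(r+s)}\otimes-)_\red$.
\end{proof}

\section{Cup product with Chow classes}\label{sec:cup}

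\begin{para}\label{para:bloch}
Let $X\in\Sm$ and let $W\subset X$ be closed. For $X$ connected put
$\CH^r_W(X)=\CH_{\dim X-r}(W)$, and in general take the sum over the components.
The Gersten resolution gives Bloch's formula
\[
\CH^r_W(X)\cong H^r_W(X,K^M_r).
\]
Under it, refined pullbacks correspond to pullbacks in cohomology, and the intersection
product corresponds to the cup product. See \cite[\S\S6, 12, 14]{Ros}, \cite{Gil} and
\cite[Prop.~10]{Ker}, and \cite[Prop.~13.9]{MVW} for the change of topology. As in
\cite{BRS}, the sign of the isomorphism in each degree is chosen so that no sign
appears in products.
\end{para}

\begin{para}\label{para:cup}
We recall the definition of $c_\alpha$. Let $F\in\CI$ and $\sX=(X,D)\in\MCor_{ls}$.
Evaluation, followed by pullback along the diagonal $\sX\to X\otimes\sX$, is a pairing
\begin{equation}\label{eq:pairing}
\gamma^rF_\sX\otimes K^M_{r,X}\to F_\sX .
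\end{equation}
A class $\alpha\in\CH^r_W(X)$ is a morphism $\Z_W[-r]\to K^M_{r,X}$ in $D(X_\Nis)$, where
$\Z_W$ is the quotient of $\Z$ by the extension by zero of $\Z_{X\setminus W}$. Through
\eqref{eq:pairing} it gives a morphism $\gamma^rF_\sX\otimes\Z_W[-r]\to F_\sX$, whose
adjoint is
\[
c_\alpha\colon\gamma^rF_\sX[-r]\to R\uGamma_WF_\sX .
\]
For a family of supports $\Phi$ one represents $\alpha$ on some $W\in\Phi$ and composes
with $R\uGamma_W\to R\uGamma_\Phi$. The map $c_\alpha$ is additive in $\alpha$. The
pairing is natural in $\sX$, and it is associative with respect to
$\gamma^{r+s}F\cong\gamma^r\gamma^sF$. So \ref{para:bloch} gives
\begin{equation}\label{eq:cup}
f^*\circ c_\alpha=c_{f^*\alpha}\circ f^*,\qquad
c_\beta\circ c_\alpha=c_{\alpha\cdot\beta}=c_\alpha\circ c_\beta ,
\end{equation}
where $f\colon(X',D')\to(X,D)$ is a morphism of smooth schemes with $D'\ge f^*D$.
\end{para}

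\section{Projective bundle formula}\label{sec:pbf}

\begin{para}\label{para:kappa}
Let $F\in\CI$ and $\sX=(X,D)\in\MCor_{ls}$. For $Y\in\Sm$ let $p$ and $\pi$ be the
projections from $Y\times X$ to $Y$ and to $X$, and consider the maps of sheaves on $X$
\[
\kappa^i_Y\colon\gamma^iF_\sX\otimes\CH^i(Y)\to R^i\pi_*F_{Y\otimes\sX},\qquad
a\otimes\beta\mapsto c_{p^*\beta}(\pi^*a).
\]
A section $a\in\gamma^iF(\sX)$ is a morphism $\uomega^*K^M_i\to F(-\otimes\sX)$, so it
gives a map $p^{-1}K^M_{i,Y}\to F_{Y\otimes\sX}$. By the definition of
\eqref{eq:pairing}, $\kappa^i_Y(a\otimes\beta)$ is the image of $\beta\in H^i(Y,K^M_i)$
under this map. The same holds for sections over any \'etale $X$-scheme.

Theorem~\ref{thm:main}(1) is local on $X$. For trivial $V$ it says exactly that
$\kappa^i_{\P^n}$ is bijective for all $i\ge0$.
\end{para}

We begin with the projective line, which is also the first case treated in
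\cite[Lem.~6.2]{BRS}.

\begin{lemma}\label{lem:P1}
The maps $\kappa^i_{\P^1}$ are bijective.
\end{lemma}

\begin{proof}
Write $F_\Delta=F_{(\P^1,\Delta)\otimes\sX}$. The sequence of sheaves on $\P^1\times X$
\begin{equation}\label{eq:MV}
0\to F_\emptyset\to F_0\oplus F_\infty\to F_{0+\infty}\to0,
\end{equation}
with the diagonal and the difference as maps, is exact: away from $\infty$ we have
$F_\infty=F_\emptyset$ and $F_{0+\infty}=F_0$, and similarly away from $0$.
By Theorem~\ref{thm:saito}, $R\pi_*F_0=R\pi_*F_\infty=F_\sX$. By
Corollary~\ref{cor:twist}, $\pi_*F_{0+\infty}=F_\sX\oplus\gamma^1F_\sX$, the second
summand being embedded by $a\mapsto a(t)$. The long exact sequence now shows that
$\pi_*F_\emptyset=F_\sX$, and that $a\mapsto\partial(a(t))$ is an isomorphism
$\gamma^1F_\sX\to R^1\pi_*F_\emptyset$.

Consider the sequence analogous to \eqref{eq:MV} for $\uomega^*\Gm$ on $\P^1$. There
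$\partial t\in H^1(\P^1,\Gm)$ is the class of the line bundle with transition function
$t^{\pm1}$, that is, $\pm\xi$. A section $a$ maps the pullback of this sequence to
\eqref{eq:MV}. Hence $\partial(a(t))=\pm\kappa^1_{\P^1}(a\otimes\xi)$, with a sign
independent of $a$. This settles the cases $i=0,1$.

The kernel and cokernel of $F_\emptyset\to F_0$ are supported on $0\times X$, so they are
$\pi_*$-acyclic. Thus $R^i\pi_*F_\emptyset=R^i\pi_*F_0=0$ for $i\ge2$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $f\colon Y'\to Y$ be a finite flat morphism of degree $d$ in $\Sm$. If
$\kappa^i_{Y'}$ is bijective, then $d$ kills the kernel and the cokernel of $\kappa^i_Y$.
\end{lemma}

\begin{proof}
The transpose of the graph of $f$ is a finite correspondence ${}^tf$ with
$f\circ{}^tf=d$, and its formation commutes with \'etale base change. The
correspondences ${}^tf$ and ${}^tf\otimes\id_\sX$ thus define traces
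\[
f_*K^M_{i,Y'}\to K^M_{i,Y},\qquad
(f\times\id_X)_*F_{Y'\otimes\sX}\to F_{Y\otimes\sX}.
\]
As finite direct images are exact, we get maps $\Tr$ from the source and target of
$\kappa^i_{Y'}$ to those of $\kappa^i_Y$, and both satisfy $\Tr\circ f^*=d$. A section
$a$ of $\gamma^iF$ is a morphism of presheaves on $\MCor$, so it commutes with the actions
of $f$ and ${}^tf$. By the description in \ref{para:kappa}, $\kappa^i$ therefore
commutes with $f^*$ and with $\Tr$. So multiplication by $d$ on the kernel (resp.\
cokernel) of $\kappa^i_Y$ factors through the kernel (resp.\ cokernel) of
$\kappa^i_{Y'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We argue by induction on $n$, for all $F$, $\sX$ and $V$ at once. The case $n=0$ is
trivial and the case $n=1$ is Lemma~\ref{lem:P1}. Let $n\ge2$ and $d\ge n$. Define
$S\subset\P^1\times\P^n$, in homogeneous coordinates $(u:v)$ and $(x_0:\dots:x_n)$, by
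\[
\sum_{i=0}^{n-1}x_iu^iv^{d-i}+x_nu^d=0 .
\]
The $n+1$ monomials in $u,v$ which occur are distinct, so at each point of $\P^n$ this is
a nonzero binary form of degree $d$. Hence $S\to\P^n$ is finite and flat of degree $d$.
The monomials include $u^d$ and $v^d$, so they define a surjection
$\sO^{n+1}\to\sO(d)$ on $\P^1$, and $S$ is the bundle of lines in its kernel. Hence
$S\to\P^1$ is the projective bundle of a locally free sheaf of rank $n$. In particular
$S$ is smooth.

Let $\zeta\in\CH^1(S)$ be the tautological class of this bundle, and let $\eta$ be the
class of a fibre. The classes $\zeta^a\eta^b$ with $0\le a<n$ and $0\le b\le1$ form a basis
of $\CH^*(S)$ \cite[Thm.~3.3]{Ful}. Apply the induction hypothesis to
$S\times X\to\P^1\times X$, and then Lemma~\ref{lem:P1} to the sheaves
$\gamma^aF\in\CI$. By Corollary~\ref{cor:twist} and \eqref{eq:cup} we obtain an
isomorphism
\[
\sum_{a,b}c_{p^*(\zeta^a\eta^b)}\circ\pi^*\colon\
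\bigoplus_{a,b}\gamma^{a+b}F_\sX[-a-b]\xr{\simeq}R\pi_*F_{S\otimes\sX}.
\]
This says that every $\kappa^i_S$ is bijective. By Lemma~\ref{lem:trace}, the kernel and
cokernel of $\kappa^i_{\P^n}$ are killed by $d$. Taking $d=n$ and $d=n+1$, we see that
they vanish.
\end{proof}

\section{The Gysin triangle}\label{sec:gysin}

Throughout this section $F\in\CI$. We have to compute the fibre of $\rho^*$, and we begin
by making it functorial.

\begin{para}\label{para:site}
Fix $X\in\Sm$. Let $\sC_X$ be the following site. An object is a pair
$\sY=(Y,D_Y)\in\MCor_{ls}$ with a morphism of schemes $p\colon Y\to X$. A morphism
$\sY'\to\sY$ is an $X$-morphism $f\colon Y'\to Y$ with $D_{Y'}\ge f^*D_Y$. The coverings of
$\sY$ are the Nisnevich coverings of $Y$, with the pulled back divisor. For a bounded
below complex $G$ of sheaves on $\sC_X$, choose an injective resolution $I$ and put
\[
H(\sY;G)=p_*I_\sY .
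\]
Restriction to $Y_\Nis$ is exact and sends injective sheaves to sheaves without higher
\v{C}ech cohomology. So $H(\sY;G)$ is a complex on $X_\Nis$ which represents $Rp_*G_\sY$
and is strictly functorial in $\sY$.

The site $\sC_X$ is the slice of $\sC_{\Spec k}$ over $(X,\emptyset)$, so one resolution of
$F$ serves for all $X$. Changing the base along $f\colon X'\to X$ amounts to applying
$Rf_*$, and the complex of global sections does not depend on the base.
\end{para}

\begin{para}\label{para:T}
A \emph{closed pair} $(\sY,Z)$ consists of $\sY\in\sC_X$ and a smooth closed subscheme
$Z\subset Y$ of pure codimension $j\ge0$ which is transversal to $D_Y$. We put
$\sZ=(Z,D_{Y|Z})$, and we write $\Bl(\sY,Z)\in\sC_X$ for the blow-up of $Y$ along $Z$ with
modulus the pullback of $D_Y$ plus the exceptional divisor. A \emph{morphism}
$(\sY',Z')\to(\sY,Z)$ is a morphism $f$ in $\sC_X$ with $f^{-1}(Z)=Z'$ as schemes. It
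lifts uniquely to the blow-ups, and the lift pulls back the exceptional divisor to the
exceptional divisor. Hence the complex
\[
T(\sY,Z;G)=\cone\bigl(H(\sY;G)\to H(\Bl(\sY,Z);G)\bigr)[-1]
\]
and the distinguished triangle
\begin{equation}\label{eq:T}
T(\sY,Z;G)\xr{\epsilon}H(\sY;G)\to H(\Bl(\sY,Z);G)\to T(\sY,Z;G)[1]
\end{equation}
are functorial in the closed pair and in $G\in D^+(\sC_X)$. We omit $G$ from the notation
when $G=F$.

Call $f$ \emph{excisive} if it is \'etale, $D_{Y'}=f^*D_Y$, and $Z'\to Z$ is an
isomorphism. Then $f^*\colon T(\sY,Z)\to T(\sY',Z')$ is a quasi-isomorphism. Indeed, the
complex $T(\sY,Z)$ formed over the base $Y$ is acyclic outside $Z$, and its restriction to
$Y'$ is $T(\sY',Z')$ formed over $Y'$. So the two are direct images of the same complex
on $Z=Z'$.
\end{para}

\begin{para}\label{para:completion}
Let $\sZ=(Z,D_Z)\in\sC_X$ and let $N$ be a vector bundle of rank $j$ on $Z$. Let
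$\pi\colon P=\P(N^\vee\oplus\sO)\to Z$ be its projective completion and put
$\sP=(P,\pi^*D_Z)$. The zero section gives a closed pair $(\sP,Z)$. It is the zero scheme
of a regular section of $\pi^*N(1)$, so that
\begin{equation}\label{eq:zero}
[Z]=c_j(\pi^*N(1))=\xi^j+\pi^*c_1(N)\,\xi^{j-1}+\dots+\pi^*c_j(N)
\quad\text{in }\CH^j(P).
\end{equation}
\end{para}

\begin{lemma}[Thom isomorphism]\label{lem:thom}
Keep the notation of \ref{para:completion}.
\begin{enumerate}
\item In $D(X_\Nis)$ the map $\epsilon\colon T(\sP,Z)\to H(\sP)$ is a split monomorphism,
and there is a unique isomorphism
\[
\theta_N\colon H(\sZ;\gamma^jF)[-j]\xr{\simeq}T(\sP,Z)
\quad\text{with}\quad\epsilon\circ\theta_N=c_{[Z]}\circ\pi^* .
\]
\item Let $h\colon\sZ'\to\sZ$ be a morphism in $\sC_X$, let $N'\subset h^*N$ be a subbundle
of rank $m$, and let $\bar h\colon(\sP',Z')\to(\sP,Z)$ be the induced morphism. Then
\[
\bar h^*\circ\theta_N=\theta_{N'}\circ c_\beta\circ h^*,
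\quad\text{where }\beta=c_{j-m}(h^*N/N').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $j=0$, then $P=Z$, the blow-up is empty, and there is nothing to prove. Otherwise
let $L\subset P$ be the hyperplane at infinity and put $\sL=(L,(\pi^*D_Z)_{|L})$. Projection
from $Z$ makes $\Bl_ZP$ a $\P^1$-bundle over $L$, of which $L$ and the exceptional divisor
are disjoint sections. Thus $\Bl(\sP,Z)$ is isomorphic to $\bcube\otimes\sL$, Zariski
locally on $L$. By Theorem~\ref{thm:saito} the pullback $H(\sL)\to H(\Bl(\sP,Z))$ is an
isomorphism, and hence so is the restriction to the section $L$. The triangle
\eqref{eq:T} becomes
\[
T(\sP,Z)\xr{\epsilon}H(\sP)\xr{\mathrm{res}}H(\sL)\to T(\sP,Z)[1].
\]
By \eqref{eq:zero} and \eqref{eq:cup}, replacing $\lambda^j$ by $c_{[Z]}\circ\pi^*$ changes
the isomorphism of Theorem~\ref{thm:main}(1) by a unipotent matrix. So
$\lambda^0,\dots,\lambda^{j-1}$ and $c_{[Z]}\circ\pi^*$ give a decomposition
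\[
H(\sP)\cong\Bigl(\bigoplus_{i<j}H(\sZ;\gamma^iF)[-i]\Bigr)\oplus H(\sZ;\gamma^jF)[-j].
\]
On the first summand $\mathrm{res}$ is an isomorphism, by Theorem~\ref{thm:main}(1) for
$L$. On the second it is zero, because $Z\cap L=\emptyset$. This proves (1).

(2) Put $Q=h^*N/N'$. The Whitney formula and the relation $\xi\cdot[Z']=0$ on $P'$ give
\[
\bar h^*[Z]=c_m(\pi'^*N'(1))\cdot c_{j-m}(\pi'^*Q(1))=[Z']\cdot\pi'^*\beta .
\]
By \eqref{eq:cup}, the two sides of the formula therefore agree after composition with the
monomorphism $\epsilon$.
\end{proof}

\begin{para}\label{para:def}
Let $(\sY,Z)$ be a closed pair with normal bundle $N$. Let $M$ be the blow-up of
$Y\times\P^1$ along $Z\times0$, and let $\sM$ be $M$ with the pullback of the modulus of
$\sY\otimes\bcube$. The exceptional divisor is the projective completion $P$ of $N$. The
strict transform of $Z\times\P^1$ is isomorphic to $Z\times\P^1$ and meets $P$ in the zero
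section \cite[\S5.1]{Ful}. The inclusions of $P$ and of the fibre over $1$ are morphisms of
closed pairs
\begin{equation}\label{eq:def}
(\sP,Z)\xr{\ \iota_0\ }(\sM,Z\times\P^1)\xleftarrow{\ \iota_1\ }(\sY,Z).
\end{equation}
This diagram is functorial in $(\sY,Z)$. Indeed, a morphism of closed pairs induces a map
$M'\to M$ which pulls $P$ back to $P'$. It also pulls $Z\times\P^1$ back to $Z'\times\P^1$,
since the ideal of $Z\times\P^1$ in $M$ is $\mathcal{I}_Z\cdot\sO_M(P)$. The map $P'\to P$
is induced by the inclusion of $N'$ as a subbundle of the pullback of $N$.
\end{para}

\begin{prop}\label{prop:def}
The maps $\iota_0^*$ and $\iota_1^*$ are isomorphisms
\[
T(\sP,Z)\xleftarrow{\simeq}T(\sM,Z\times\P^1)\xr{\simeq}T(\sY,Z)
\quad\text{in }D(X_\Nis).
\]
\end{prop}

\begin{proof}
By \ref{para:site} we may take $X=Y$. The three complexes are then acyclic outside $Z$, and
their formation commutes with \'etale base change on $Y$. It therefore suffices to prove
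the assertion on global sections, assuming that there is an \'etale map
$Y\to\A^r\times\A^j$ for which $Z$ is the preimage of $\A^r\times0$ and $D_Y$ comes from
$\A^r$. For this we may work over the base $\Spec k$.

We use the standard neighbourhood construction (cf.\ \cite[Lem.~8]{KS}). Let $Y'$ be
obtained from $Y\times_{\A^{r+j}}(Z\times\A^j)$ by removing the complement of the diagonal in
$Z\times_{\A^r}Z$, which is closed because $Z\to\A^r$ is \'etale. The two projections are
excisive morphisms
\[
(\sY,Z)\leftarrow(\sY',Z)\to(\sZ\otimes\A^j,Z\times0),
\]
and they induce excisive morphisms on all terms of \eqref{eq:def}. So we may assume
$(\sY,Z)=(\sZ\otimes\A^j,Z\times0)$.

Let $y_1,\dots,y_j$ be the coordinates of $\A^j$ and $t$ that of $\P^1$. The complement in
$M$ of the strict transform of $Y\times0$ is now a vector bundle over $Z\times\P^1$, with
linear coordinates $y_i/t$ over $t\ne\infty$ and $y_i$ over $t\ne0$. Its zero section is
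$Z\times\P^1$, its modulus is pulled back from $\sZ\otimes\bcube$, and its restrictions to
$t=0$ and $t=1$ are $N\subset P$ and $Y$. By excision we may replace the three terms of
\eqref{eq:def} by these vector bundles, and then by their projective completions.
Lemma~\ref{lem:thom}, with $\beta=1$ in part (2), identifies $\iota_0^*$ and $\iota_1^*$ with
the restriction maps
\[
H(\sZ\otimes\bcube;\gamma^jF)[-j]\to H(\sZ;\gamma^jF)[-j]
\]
at $t=0$ and $t=1$. Both are isomorphisms by Theorem~\ref{thm:saito} for $\gamma^jF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For a closed pair $(\sY,Z)$ of codimension $j$ with normal bundle $N$, define
\[
\theta_{\sZ/\sY}=\iota_1^*\circ(\iota_0^*)^{-1}\circ\theta_N\colon\
H(\sZ;\gamma^jF)[-j]\xr{\simeq}T(\sY,Z),
\qquad g_{\sZ/\sY}=\epsilon\circ\theta_{\sZ/\sY}.
\]
For $\sY=\sX$, the isomorphism $\theta_{\sZ/\sX}$ turns \eqref{eq:T} into the Gysin triangle.

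(a) The map $f$ is a morphism of closed pairs $(\sX',Z')\to(\sX,Z)$. The functoriality of
\eqref{eq:def} and Lemma~\ref{lem:thom}(2) give
\[
f^*\circ\theta_{\sZ/\sX}=\theta_{\sZ'/\sX'}\circ c_\beta\circ f_Z^* .
\]
Composing with $\epsilon$ yields the formula. If $f$ is smooth, then $m=j$ and $\beta=1$.

(b) We may assume $\alpha\in\CH^r_W(X)$ with $W\subset X$ closed. The pairings
\eqref{eq:pairing} form a pairing of sheaves on $\sC_X$, where $K^M_r$ is regarded as the
sheaf $\sY\mapsto K^M_r(Y)$. The final object of $\sC_X$ is $(X,\emptyset)$, so $\alpha$ is a
morphism $\Z_W[-r]\to K^M_r$ in $D^+(\sC_X)$. As in \ref{para:cup} we obtain a morphism
\[
c_\alpha\colon\gamma^rF[-r]\to R\uGamma_WF\quad\text{in }D^+(\sC_X),
\]
whose restriction to an object $\sY$ is $c_{p^*\alpha}$. The functors $H(\sY;-)$ and
$T(\sY,Z;-)$ commute with $R\uGamma_W$, since $\uGamma_W$ preserves injectives and is the
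kernel of restriction to the part lying over $X\setminus W$. Consequently $c_\alpha$ acts on
all the complexes $H$ and $T$, and it commutes with $\epsilon$, $\iota_0^*$ and $\iota_1^*$.

It remains to see that it commutes with $\theta_N$. This can be checked after composition
with the split monomorphism $R\uGamma_W(\epsilon)$ given by Lemma~\ref{lem:thom}(1). There it
becomes the identity
\[
c_{\pi^*i^*\alpha}\circ c_{[Z]}\circ\pi^*=c_{[Z]}\circ\pi^*\circ c_{i^*\alpha},
\]
which holds by \eqref{eq:cup}.
\end{proof}

\begin{remark}
Our Gysin map equals the map $g'$ constructed in \cite{BRS}. This is not needed above, and
the verification necessarily uses the properties of $g'$. By \cite[Thm.~7.16]{BRS}, the map
$g'$ for $(\sM,Z\times\P^1)$ lifts to a morphism
\[
u\colon H(\sZ;\gamma^jF)[-j]\cong H(\sZ\otimes\bcube;\gamma^jF)[-j]\to T(\sM,Z\times\P^1).
\]
By \cite[Prop.~7.9, Thm.~7.12]{BRS} we have
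$\epsilon\iota_0^*u=g'_{\sZ/\sP}=c_{[Z]}\circ\pi^*$ and $\epsilon\iota_1^*u=g'_{\sZ/\sX}$.
The first identity gives $\iota_0^*u=\theta_N$, and the second then gives
$g'_{\sZ/\sX}=g_{\sZ/\sX}$.
\end{remark}

\end{document}
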